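# Proper actions on ultrametric homogeneous spaces of corank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G/H$ be a reductive homogeneous space of corank one over a nonarchimedean local field. We prove that every torsion-free discrete subgroup of $G$ acting properly on $G/H$ is free, which extends Ihara's theorem to groups $G$ of any rank. We also prove that every proper action of a finitely generated discrete subgroup is sharp and stays proper after a small deformation. No cocompactness is assumed. All three statements are false over $\mathbb R$.

## 1. Introduction

Let $\mathbf k$ be a local field, $G$ the group of $\mathbf k$-points of a connected semisimple $\mathbf k$-group, and $H$ the group of $\mathbf k$-points of a connected reductive $\mathbf k$-subgroup. The *corank* of $G/H$ is $\operatorname{rank}_{\mathbf k}G-\operatorname{rank}_{\mathbf k}H$. In corank zero, only finite discrete subgroups of $G$ act properly on $G/H$. We study the next case, corank one. It includes $\mathrm{SL}_n(\mathbf k)/\mathrm{SL}_{n-1}(\mathbf k)$ and the quadrics $\mathrm{SO}(Q)/\mathrm{SO}(Q')$ for which $Q$ and its hyperplane section $Q'$ have different Witt indices.

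For $\mathbf k=\mathbb R$, T. Kobayashi [Ko1] showed that a torsion-free discrete group acting properly on $G/H$ has cohomological dimension at most $d(G)-d(H)$, where $d$ is the dimension of the Riemannian symmetric space. F. Kassel and N. Tholozan [KT] showed that proper *cocompact* actions are sharp, as conjectured in [KK], and that in corank one they are stable under small deformations.

When $\mathbf k$ is ultrametric, the symmetric space is replaced by a building whose dimension is the rank. In corank one, Kobayashi's inequality would then say that the group is free. Its proof does not carry over, because $G/H$ is totally disconnected. For a discrete group $\Gamma$ acting properly on an ultrametric space $G/H$ of corank one, this leaves three questions:

1. If $\Gamma$ is torsion-free, is it free?
2. If $\Gamma$ is finitely generated, is the action sharp?
3. If $\Gamma$ is finitely generated, does the action stay proper after a small deformation?

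To our knowledge, apart from virtually cyclic groups, the answers were known only in situations governed by a group of rank one.

- When $G$ has rank one, they come from its Bruhat–Tits tree (Y. Ihara [Ih], J.-P. Serre [Se], A. Lubotzky [Lu]).
- For $(G_1\times G_1)/\mathrm{Diag}(G_1)$ with $G_1$ of rank one, Kassel settled (1) in [Ka1], and (2) and (3) for torsion-free cocompact groups in [Ka2].
- In [Ka3] she proved stability for convex cocompact subgroups of a rank-one reductive subgroup acting properly on $G/H$.

We answer the three questions affirmatively for all spaces of corank one, in every characteristic.

### 1.1. Statement of the main results

From now on $\mathbf k$ is ultrametric. We denote by $\mu:G\to\mathfrak a^+$ a Cartan projection of $G$ (see §2.1). "Almost all" means all but finitely many.

**Theorem 1.1.** *Suppose that $G/H$ has corank one, and let $\Gamma$ be a discrete subgroup of $G$ acting properly on $G/H$.*

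1. *If $\Gamma$ is finitely generated, it is virtually free.*
2. *If $\Gamma$ is torsion-free, it is free, whether or not it is finitely generated.*

**Theorem 1.2.** *Suppose that $G/H$ has corank one, and let $\Gamma$ be a finitely generated discrete subgroup of $G$ acting properly on $G/H$, with word length $|\cdot|$. There are constants $c,c'>0$ and a neighbourhood $\mathcal U$ of the inclusion in $\operatorname{Hom}(\Gamma,G)$ such that every $\rho\in\mathcal U$ is injective and satisfies*
$$d\big(\mu(\rho(\gamma)),\mu(H)\big)\ \ge\ c\,|\gamma|-c'\qquad\text{for all }\gamma\in\Gamma .$$
*In particular, $\rho(\Gamma)$ is discrete, is quasi-isometrically embedded in $G$, and acts properly on $G/H$.*

Since $\|\mu(\gamma)\|$ grows at most linearly in $|\gamma|$, the distance from $\mu(\gamma)$ to $\mu(H)$ grows linearly in $\|\mu(\gamma)\|$. This is *sharpness* in the sense of [KK].

### 1.2. Strategy of proof

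Say that a function $\psi$ on a group $\Gamma$ is *additive at infinity* if, for all $s,s'\in\Gamma$,
$$\psi(s\gamma s')+\psi(\gamma)=\psi(s\gamma)+\psi(\gamma s')\qquad\text{for almost all }\gamma\in\Gamma. \tag{1.1}$$
Say that $\psi$ *tends to infinity* if, for every $R$, we have $\psi(\gamma)\ge R$ for almost all $\gamma$.

In corank one, outside the virtually cyclic and torsion cases, properness forces a simple root of $\mu(\gamma)$ to tend to infinity. The ultrametric inequality then shows that the corresponding fundamental weight satisfies (1.1), with no error term. Theorem 1.1 is thereby reduced to a statement about abstract groups.

**Proposition 1.3.** *Let $\Gamma$ be a group with a function $\psi:\Gamma\to\mathbb R$ that is additive at infinity and tends to infinity.*

1. *If $\Gamma$ is finitely generated, it is virtually free.*
2. *If $\Gamma$ is torsion-free, it is free.*

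The delicate point is (2), since a locally free group need not be free. We use (1.1) on both sides. On the right, it gives actions of $\Gamma$ on trees. On the left, it turns an elliptic element of such an action into a splitting as a free product.

For Theorem 1.2, we sum the same identity along a geodesic word. This shows that the distance to $\mu(H)$ is superadditive up to a constant. Only finitely many values of $\mu$ enter the argument, which gives stability.

### 1.3. A complementary result

The same arguments apply to a single wall of the Weyl chamber.

**Theorem 1.4.** *Let $\alpha$ be a simple restricted root of $G$, with fundamental weight $\omega_\alpha$. Let $\Gamma$ be a subgroup of $G$ on which $\alpha\circ\mu$ tends to infinity.*

1. *If $\Gamma$ is torsion-free, it is free. If it is finitely generated, it is virtually free.*
2. *If $\Gamma$ is finitely generated, there are $c,c'>0$ such that, for all $\rho\in\operatorname{Hom}(\Gamma,G)$ near the inclusion and all $\gamma\in\Gamma$,*
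$$\alpha(\mu(\rho(\gamma)))\ge c\,|\gamma|-c'\qquad\text{and}\qquad \omega_\alpha(\mu(\rho(\gamma)))=\omega_\alpha(\mu(\gamma)).$$

For example, if the ratio of two given consecutive singular values tends to infinity on a finitely generated subgroup of $\mathrm{SL}_n(\mathbf k)$, then it grows exponentially. The linear lower bound in (2) is the Anosov condition, which is a hypothesis in [KLP] and [BPS]. Here it is automatic.

### 1.4. Plan of the article

Section 2 recalls the facts we use. Section 3 establishes the additivity identity and describes the complement of $\mu(H)$. Section 4 proves Proposition 1.3 and the freeness statements. Section 5 treats sharpness and deformations. Section 6 discusses the real case and higher corank.

## 2. Notation and reminders

### 2.1. Cartan projections and proper actions

Let $q$ be the cardinality of the residue field. Fix a maximal split torus $A$ of $G$, with centralizer $Z$ and Weyl group $W$. Let $\mathfrak a$ be the real vector space spanned by the cocharacters of $A$, with a $W$-invariant Euclidean norm. Fix a set $\Delta$ of simple restricted roots, with closed chamber $\mathfrak a^+$. The reflection associated with $\alpha\in\Delta$ is $s_\alpha(x)=x-\alpha(x)\alpha^\vee$.

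The valuation defines a morphism $\nu:Z\to\mathfrak a$. There is a compact open subgroup $K$ with $G=KZ^+K$, where $Z^+=\nu^{-1}(\mathfrak a^+)$. The Cartan projection is given by $\mu(k_1zk_2)=\nu(z)$. It is proper and locally constant. It satisfies $\|\mu(g^{-1})\|=\|\mu(g)\|$ and
$$\|\mu(gg')-\mu(g)\|\le\|\mu(g')\|,\qquad \|\mu(gg')-\mu(g')\|\le\|\mu(g)\| \tag{2.1}$$
(see [Ka1, §2]).

Suppose that $G/H$ has corank one. After conjugation, a maximal split torus of $H$ lies in $A$ and defines a hyperplane $\mathfrak a_H\subset\mathfrak a$. Set
$$\mathcal H=\bigcup_{w\in W}w\,\mathfrak a_H,\qquad \delta(x)=d(x,\mathcal H).$$
On $\mathfrak a^+$, the function $\delta$ differs from $d(\cdot,\mu(H))$ by a bounded amount. We use two known results.

**Fact 2.1** (properness criterion; Y. Benoist [Be, §5.2], and [Ko2] over $\mathbb R$). *A subgroup $\Gamma$ of $G$ is discrete and acts properly on $G/H$ if and only if $\delta\circ\mu$ tends to infinity on $\Gamma$.*

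**Fact 2.2** ([Ka1, Th. 1.2]). *If such a group is neither a torsion group nor virtually cyclic, then $\mu(\gamma)$ lies in a single connected component of $\mathfrak a^+\smallsetminus\mathcal H$ for almost all $\gamma\in\Gamma$.*

### 2.2. Representations and norms

For $\alpha\in\Delta$, J. Tits [Ti] constructed an irreducible $\mathbf k$-representation $(\tau_\alpha,V_\alpha)$ with the following properties.

- Its highest restricted weight $\chi_\alpha$ is a positive multiple of $\omega_\alpha$.
- Its highest weight space is a line.
- Every other weight has the form $\chi_\alpha-\alpha-\sum_{\beta\in\Delta}n_\beta\beta$ with $n_\beta\ge0$.

By J.-F. Quint [Qu, Th. 6.1], $V_\alpha$ has a $K$-invariant ultrametric norm such that the norm of a vector is the maximum of the norms of its weight components, and such that $z\in Z$ multiplies norms by $q^{\lambda(\nu(z))}$ on the space of weight $\lambda$. We set
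$$\psi_\alpha(g)=\chi_\alpha(\mu(g))=\log_q\|\tau_\alpha(g)\|.$$
This function is subadditive:
$$\psi_\alpha(gg')\le\psi_\alpha(g)+\psi_\alpha(g'). \tag{2.2}$$

We have $\chi_\alpha(\alpha^\vee)>0$, and $\chi_\alpha(\beta^\vee)=0$ for $\beta\in\Delta\smallsetminus\{\alpha\}$. Moreover, $\chi_\alpha$ is a nonnegative combination of simple roots in which $\alpha$ has a positive coefficient.

### 2.3. Groups acting on trees

All actions on trees are without inversions. Two maps are *almost equal* if they agree outside a finite set. A group $\Gamma$ acts on the maps from $\Gamma$ to a set $Y$ by right translation, and also by left translation. For either action, a map is *almost invariant* if it is almost equal to each of its translates.

We need the following case of the almost stability theorem of W. Dicks and M. J. Dunwoody.

**Fact 2.3** ([DD, Th. III.8.5]). *Let $v:\Gamma\to Y$ be almost invariant. The $\Gamma$-set of maps almost equal to $v$ is the vertex set of a $\Gamma$-tree with finite edge stabilizers.*

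We also use standard consequences of Bass–Serre theory [Se], [DD].

- **(T1)** A finitely generated group acting on a tree with finite edge stabilizers preserves a subtree with finite quotient, whose vertex stabilizers are finitely generated. If these are finite, the group is virtually free.
- **(T2)** If the edge stabilizers are trivial, each vertex stabilizer is a free factor. If the vertex stabilizers are trivial, the group is free.
- **(T3)** If $P$ is a free factor of $Q$ and $Q'$ is a subgroup of $Q$, then $P\cap Q'$ is a free factor of $Q'$.

Let $\Lambda$ be a subgroup of a free group $Q$ of finite rank. By (T3), a free factor of minimal rank containing $\Lambda$ is contained in every other free factor containing $\Lambda$. We call it the *smallest free factor* containing $\Lambda$. None of its proper free factors contains $\Lambda$.

## 3. Additivity away from the walls

### 3.1. An exact identity

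The following lemma may be seen as an ultrametric, error-free form of the avalanche principle of M. Goldstein and W. Schlag [GS].

**Lemma 3.1.** *Let $\alpha\in\Delta$ and $g,s,s'\in G$ satisfy*
$$\alpha(\mu(g))>2\|\chi_\alpha\|\,\big(\|\mu(s)\|+\|\mu(s')\|\big).$$
*Then $\psi_\alpha(sgs')+\psi_\alpha(g)=\psi_\alpha(sg)+\psi_\alpha(gs')$.*

**Proof.** We omit $\tau_\alpha$ from the notation. Write $g=k_1zk_2$, and split $z$ into its restrictions to the highest weight line and to the sum of the other weight spaces. This gives $g=v\otimes\varphi+e$, where $v\in V_\alpha$, $\varphi\in V_\alpha^*$, and
$$\|v\|\,\|\varphi\|=\|g\|,\qquad \|e\|\le q^{-\alpha(\mu(g))}\|g\|.$$

Let $t\in\{1,s\}$ and $t'\in\{1,s'\}$. Then
$$\|t(v\otimes\varphi)t'\|=\|tv\|\,\|\varphi\circ t'\|\ge\frac{\|g\|}{\|t^{-1}\|\,\|t'^{-1}\|},
\qquad
\|tet'\|\le q^{-\alpha(\mu(g))}\|t\|\,\|t'\|\,\|g\|.$$
We have $\log_q(\|t\|\,\|t^{-1}\|)\le2\|\chi_\alpha\|\,\|\mu(t)\|$, and likewise for $t'$. By the hypothesis, $\|tet'\|$ is therefore strictly smaller than $\|t(v\otimes\varphi)t'\|$. The ultrametric inequality gives
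$$\|tgt'\|=\|tv\|\,\|\varphi\circ t'\|.$$
The four choices of $(t,t')$ yield $\|sgs'\|\,\|g\|=\|sg\|\,\|gs'\|$. ∎

**Corollary 3.2.** *If $\alpha\circ\mu$ tends to infinity on a subgroup $\Gamma$ of $G$, then the restriction of $\psi_\alpha$ to $\Gamma$ is additive at infinity and tends to infinity.*

**Proof.** The first assertion follows from Lemma 3.1. The second holds because $\chi_\alpha$ is bounded below on $\mathfrak a^+$ by a positive multiple of $\alpha$. ∎

### 3.2. The components of $\mathfrak a\smallsetminus\mathcal H$

Let $\theta\subset\Delta$. We call *gauge of type $\theta$* a function $F=\min_{\varphi\in\mathcal L}\varphi$ on $\mathfrak a$, where $\mathcal L$ is a finite nonempty set of linear forms of norm one, such that:

- **(G1)** $\mathcal L$ is stable under $s_\beta$ for every $\beta\in\Delta\smallsetminus\theta$;
- **(G2)** $\alpha(x)\ge\|\alpha\|\,F(x)$ for all $\alpha\in\theta$ and $x\in\mathfrak a^+$.

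A gauge is $1$-Lipschitz and satisfies $F(x+y)\ge F(x)+F(y)$.

The next lemma attaches a set of simple roots to each component of $\mathfrak a\smallsetminus\mathcal H$. A reduction of this kind is also used in the real corank-one case in [KT].

**Lemma 3.3.** *Let $\Omega$ be a connected component of $\mathfrak a\smallsetminus\mathcal H$. The set $\theta=\{\alpha\in\Delta: s_\alpha\Omega\ne\Omega\}$ is nonempty. There is a gauge $F_\Omega$ of type $\theta$ that is positive exactly on $\Omega$ and equals $\delta$ there.*

**Proof.** If $\theta$ were empty, the convex set $\Omega$ would be $W$-invariant. It would then contain the barycentre $0$ of a $W$-orbit, whereas $0\in\mathcal H$.

For each hyperplane $w\mathfrak a_H$, take the linear form of norm one that vanishes on it and is positive on $\Omega$. Let $F_\Omega$ be the minimum of these forms. It is positive exactly on $\Omega$, where it equals $\delta$, and (G1) holds.

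Let $\alpha\in\theta$. Then $\Omega$ does not meet $\ker\alpha$, since otherwise it would meet $s_\alpha\Omega$ and so equal it. For $x\in\Omega\cap\mathfrak a^+$, the open ball of radius $\delta(x)$ about $x$ lies in $\Omega$. Hence $\alpha(x)\ge\|\alpha\|\,\delta(x)$. For $x\in\mathfrak a^+\smallsetminus\Omega$ we have $F_\Omega(x)\le0\le\alpha(x)$. This proves (G2). ∎

**Lemma 3.4.** *Let $F$ be a gauge of type $\theta$. If $x\in\mathfrak a^+$ and $y=x+\sum_{\beta\notin\theta}t_\beta\beta^\vee$ with all $t_\beta\ge0$, then $F(x)\ge F(y)$.*

**Proof.** Fix $x_0$ in the interior of $\mathfrak a^+$. Among the forms $\varphi\in\mathcal L$ with $\varphi(x)=F(x)$, choose one for which $\varphi(x_0)$ is minimal.

For $\beta\notin\theta$, the form $\varphi\circ s_\beta=\varphi-\varphi(\beta^\vee)\beta$ belongs to $\mathcal L$. If $\varphi(\beta^\vee)>0$, this form is no larger than $\varphi$ at $x$ and strictly smaller at $x_0$, contrary to our choice. So $\varphi(\beta^\vee)\le0$ for all $\beta\notin\theta$, and
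$$F(y)\le\varphi(y)\le\varphi(x)=F(x).\qquad∎$$

## 4. Functions additive at infinity and free groups

In §§4.1–4.3, $\Gamma$ and $\psi$ are as in Proposition 1.3. The group $\Gamma$ is countable, because the sublevel sets of $\psi$ are finite.

For $g\in\Gamma$, set
$$D_g(\gamma)=\psi(g\gamma)-\psi(\gamma).$$
By (1.1), each $D_g$ is almost invariant under right translation. We also have
$$D_{gg'}(\gamma)=D_g(g'\gamma)+D_{g'}(\gamma). \tag{4.1}$$

For a finite symmetric subset $S$ of $\Gamma$, the map $v_S=(D_s)_{s\in S}:\Gamma\to\mathbb R^S$ is almost invariant under right translation. Let $T_S$ be the tree associated with it by Fact 2.3.

Suppose that a subgroup $\Lambda$ fixes a vertex $v$ of $T_S$. Then $v$ is constant on each coset $\gamma\Lambda$. Since $v$ is almost equal to $v_S$, we obtain:
$$\text{for all } s\in S \text{ and } \gamma\in\Gamma,\ \ h\mapsto D_s(\gamma h)\ \text{ is constant outside a finite subset of } \Lambda. \tag{4.2}$$

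### 4.1. The finitely generated case

**Proof of Proposition 1.3(1).** Take for $S$ a generating set of $\Gamma$. By (T1), it suffices to show that a finitely generated subgroup $\Lambda$ fixing a vertex of $T_S$ is finite. Suppose that it is infinite.

By (4.1) and (4.2), for every $g\in\Gamma$ the function $D_g$ equals a constant $b(g)$ outside a finite subset of $\Lambda$. By (4.1) again, the restriction of $b$ to $\Lambda$ is a morphism to $\mathbb R$.

For each $g\in\Lambda$ we now have $(\psi-b)(gh)=(\psi-b)(h)$ for almost all $h\in\Lambda$. So $\psi-b$ changes value along only finitely many edges of a locally finite Cayley graph of $\Lambda$. It therefore takes finitely many values on $\Lambda$.

Since $b(h)+b(h^{-1})=0$, the function $\psi(h)+\psi(h^{-1})$ is bounded on $\Lambda$. This is impossible, because $\psi$ tends to infinity. ∎

If $\Gamma$ is moreover torsion-free, the vertex stabilizers of the subtree given by (T1) are trivial, so $\Gamma$ is free. The hypotheses on $\psi$ pass to subgroups. Hence, in the setting of Proposition 1.3(2), **every finitely generated subgroup of $\Gamma$ is free**.

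### 4.2. From an elliptic element to a free splitting

**Lemma 4.1.** *Let $u\in\Gamma$ be an element of infinite order that fixes a vertex of $T_S$. Let $Q$ be a free subgroup of $\Gamma$ of finite rank containing $S$ and $u$. Then $S$ is contained in a proper free factor of $Q$.*

**Proof.** We construct a nonconstant map on $Q$ that is almost invariant under left translation and exactly invariant under $S$.

*Step 1: a difference of two limits.* For $\gamma\in\Gamma$, the function $D_\gamma$ is almost invariant under right translation by $u$. So the sequences $D_\gamma(u^n)$ and $D_\gamma(u^{-n})$ are eventually constant as $n\to+\infty$. Call their limits $b^+(\gamma)$ and $b^-(\gamma)$, and set $f=b^+-b^-$. By (4.1),
$$f(g\gamma)-f(\gamma)=\lim_{n\to+\infty}\big(D_g(\gamma u^n)-D_g(\gamma u^{-n})\big). \tag{4.3}$$

Applying (4.2) to $\Lambda=\langle u\rangle$ gives
$$f(s\gamma)=f(\gamma)\qquad\text{for all } s\in S,\ \gamma\in\Gamma. \tag{4.4}$$

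Formula (4.1) also gives $b^\pm(\gamma u)=b^\pm(\gamma)+b^\pm(u)$. For large $n$,
$$b^+(u)=\psi(u^{n+1})-\psi(u^n),\qquad b^-(u)=\psi(u^{-n+1})-\psi(u^{-n}).$$
Since $\psi$ tends to infinity, $b^+(u)>0>b^-(u)$. Hence $\lambda=f(u)$ is positive, and
$$f(\gamma u^n)=f(\gamma)+n\lambda\qquad\text{for all }\gamma\in\Gamma,\ n\in\mathbb Z. \tag{4.5}$$

*Step 2: for $g\in Q$, we have $f(g\gamma)=f(\gamma)$ for all $\gamma\in Q$ outside finitely many cosets $\gamma_i\langle u\rangle$.*

Let $X$ be the Cayley tree of $Q$ for a free basis. Its edges are given by right multiplication, and $Q$ acts on it on the left. Let $\mathcal A\subset X$ be the axis of $u$. Since $D_g$ is almost invariant under right translation, there is a finite subtree $X_0$ such that $D_g$ is constant on the vertices of each component of $X\smallsetminus X_0$.

Suppose that the line $\gamma\mathcal A$ does not meet $X_0$. For $|n|$ large, the segment from $\gamma u^n$ to this line, which has fixed length, also avoids $X_0$. So $\gamma u^n$ and $\gamma u^{-n}$ lie in the same component of $X\smallsetminus X_0$, and (4.3) gives $f(g\gamma)=f(\gamma)$.

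The group $Q$ acts freely on $X$, and $\langle u\rangle$ has finitely many orbits of vertices in $\mathcal A$. So the elements $\gamma$ for which $\gamma\mathcal A$ meets $X_0$ form finitely many cosets $\gamma_i\langle u\rangle$. This completes Step 2.

*Step 3: the splitting.* Let $\varepsilon:Q\to\{0,1\}$ be the indicator function of $\{f>0\}$, and let $g\in Q$. By (4.5), $f(g\gamma_iu^n)$ and $f(\gamma_iu^n)$ have the same sign for almost all $n$. Together with Step 2, this shows that $\varepsilon(g\gamma)=\varepsilon(\gamma)$ for almost all $\gamma\in Q$.

Thus $\varepsilon$ is almost invariant under left translation. By Fact 2.3, it is a vertex of a $Q$-tree whose edge stabilizers are finite, hence trivial. Its stabilizer is a free factor of $Q$ by (T2), and contains $S$ by (4.4). It is a proper subgroup, because $\varepsilon$ is nonconstant by (4.5). ∎

### 4.3. The general torsion-free case

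We check the classical freeness criterion for countable locally free groups (compare G. Higman [Hi]).

**Lemma 4.2.** *Suppose that $\Gamma$ is torsion-free. Every finite symmetric subset $S$ of $\Gamma$ lies in a finitely generated subgroup $B$ that is a free factor of every finitely generated subgroup containing $B$.*

**Proof.** Write $\Gamma$ as an increasing union of finitely generated subgroups $\Gamma_n$ containing $S$. They are free by §4.1. Let $Q_n$ be the smallest free factor of $\Gamma_n$ containing $S$. By (T3), $Q_{n+1}\cap\Gamma_n$ is a free factor of $\Gamma_n$ containing $S$, so $Q_n\subset Q_{n+1}$. Set $B=\bigcup_nQ_n$.

No proper free factor of $Q_n$ contains $S$. By Lemma 4.1, no nontrivial element of $Q_n$ fixes a vertex of $T_S$. The tree $T_S$ does not depend on $n$. So $B$ acts freely on it, and $B$ is a free group.

The finite set $S$ therefore lies in a free factor $B'$ of $B$ of finite rank. By (T3), $B'\cap Q_n$ is a free factor of $Q_n$ containing $S$, so it equals $Q_n$. Thus $B=B'$ is finitely generated, and $B=Q_n$ for all large $n$.

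So $B$ is a free factor of $\Gamma_n$ for all large $n$. Every finitely generated subgroup lies in such a $\Gamma_n$, and (T3) concludes the proof. ∎

**Proof of Proposition 1.3(2).** Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ and set $B_0=\{1\}$. Define $B_i$ inductively by applying Lemma 4.2 to a finite symmetric generating set of $\langle B_{i-1},\gamma_i\rangle$.

Each $B_i$ is free and is a free factor of $B_{i+1}$. So a basis of $B_i$ extends to a basis of $B_{i+1}$. The union of these bases is a basis of $\Gamma$. ∎

### 4.4. Proof of Theorems 1.4(1) and 1.1

Theorem 1.4(1) follows from Corollary 3.2 and Proposition 1.3.

Now let $\Gamma$ be as in Theorem 1.1, either finitely generated or torsion-free. If it is a torsion group, it is finite, since finitely generated linear torsion groups are finite. If it is finite or virtually cyclic, the conclusions are clear.

Otherwise, Fact 2.2 gives a component $\Omega$ of $\mathfrak a\smallsetminus\mathcal H$ containing $\mu(\gamma)$ for almost all $\gamma\in\Gamma$. By Lemma 3.3, there is a simple root $\alpha$ such that
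$$\alpha(\mu(\gamma))\ge\|\alpha\|\,\delta(\mu(\gamma))\qquad\text{for almost all }\gamma\in\Gamma.$$
The right-hand side tends to infinity by Fact 2.1, so Theorem 1.4(1) applies. ∎

## 5. Sharpness and deformation

### 5.1. From words of bounded length to all words

Fix $\kappa>1$, depending only on $G$, such that
$$\kappa\|\alpha\|>4\|\chi_\alpha\|\ \text{ for all }\alpha\in\Delta,
\qquad
\kappa\ge\sum_{\alpha\in\Delta}\frac{2\|\chi_\alpha\|\,\|\alpha^\vee\|}{\chi_\alpha(\alpha^\vee)}. \tag{5.1}$$
Given $g_1,\dots,g_n\in G$, we write $g_{i,j}=g_{i+1}\cdots g_j$ for $0\le i\le j\le n$.

**Proposition 5.1.** *Let $F$ be a gauge, let $r>0$, and let $L\ge D\ge1$ be integers. Suppose that $\|\mu(g_i)\|\le r$ for all $i$, and that*

- *(a) $F(\mu(g_{i,j}))\ge\kappa r$ whenever $D\le j-i\le2L$;*
- *(b) $F(\mu(g_{i,j}))\ge2\kappa Dr$ whenever $L\le j-i\le2L$.*

*Then, whenever $j-i\ge L$,*
$$F(\mu(g_{i,j}))\ \ge\ \kappa Dr\Big(1+\frac{j-i}{2L}\Big). \tag{5.2}$$

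**Proof.** Let $\theta$ be the type of $F$. We argue by induction on $j-i$. For $j-i\le2L$, (5.2) follows from (b). Suppose that $j-i>2L$, and set $l=i+L$. Put
$$x=\mu(g_{i,j}),\qquad y=\mu(g_{i,l})+\mu(g_{l,j}).$$

We first bound $\chi_\alpha(y-x)$ for $\alpha\in\theta$. Write $\psi(a,b)=\psi_\alpha(g_{a,b})$. Let $i<a\le l$ and $l+D\le b<j$, so that $D\le b-a<j-i$. By (a) or by the induction hypothesis, $F(\mu(g_{a,b}))\ge\kappa r$. By (G2) and (5.1), $\alpha(\mu(g_{a,b}))>4\|\chi_\alpha\|r$. Lemma 3.1, with $s=g_a$ and $s'=g_{b+1}$, then gives
$$\psi(a-1,b+1)-\psi(a-1,b)-\psi(a,b+1)+\psi(a,b)=0.$$

Summing over these $a$ and $b$, we get
$$\psi(i,j)+\psi(l,l+D)=\psi(i,l+D)+\psi(l,j).$$
Using (2.1), we deduce
$$\chi_\alpha(y-x)=\psi(i,l)-\psi(i,l+D)+\psi(l,l+D)\le2\|\chi_\alpha\|Dr. \tag{5.3}$$

Now write $y-x=\sum_{\beta\in\Delta}t_\beta\beta^\vee$. By (2.2), every coefficient $t_\beta=\chi_\beta(y-x)/\chi_\beta(\beta^\vee)$ is nonnegative. Set
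$$y'=x+\sum_{\beta\notin\theta}t_\beta\beta^\vee.$$
By (5.3) and (5.1), $\|y-y'\|\le\kappa Dr$. By Lemma 3.4, and since $F$ is $1$-Lipschitz and superadditive,
$$F(x)\ge F(y')\ge F(y)-\kappa Dr\ge F(\mu(g_{i,l}))+F(\mu(g_{l,j}))-\kappa Dr.$$
The induction hypothesis applies to $g_{i,l}$ and $g_{l,j}$, and yields (5.2). ∎

### 5.2. Proof of Theorem 1.2

Let $S$ be the finite symmetric generating set defining the word length. Choose $r>0$ with $\|\mu(s)\|\le r$ for all $s\in S$. By Fact 2.1, we can choose first $D\ge1$ and then $L\ge D$ such that
$$\delta(\mu(\gamma))\ge\kappa r\ \text{ if }|\gamma|\ge D,\qquad \delta(\mu(\gamma))\ge2\kappa Dr\ \text{ if }|\gamma|\ge L. \tag{5.4}$$

Let $\mathcal U$ be the set of morphisms $\rho$ such that $\rho(\gamma)\neq1$ and $\mu(\rho(\gamma))=\mu(\gamma)$ whenever $0<|\gamma|\le2L$. Since $\mu$ is locally constant, $\mathcal U$ is an open neighbourhood of the inclusion.

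Let $\rho\in\mathcal U$, and let $\gamma=s_1\cdots s_n$ be a geodesic word with $n\ge L$. Set $g_i=\rho(s_i)$. Subwords of a geodesic word are geodesic. So, for $D\le j-i\le2L$, the points $\mu(g_{i,j})$ are at distance greater than $r$ from $\mathcal H$.

Any two such pairs $(i,j)$ are joined by a sequence of such pairs in which one index changes by one at each step. By (2.1), each step moves $\mu(g_{i,j})$ by at most $r$. Hence all these points lie in one component $\Omega$ of $\mathfrak a\smallsetminus\mathcal H$.

By (5.4), Proposition 5.1 applies to the gauge $F_\Omega$ of Lemma 3.3. It shows that $\mu(\rho(\gamma))\in\Omega$ and that
$$\delta(\mu(\rho(\gamma)))\ge c\,|\gamma|,\qquad\text{where } c=\frac{\kappa Dr}{2L}.$$

In particular $\rho(\gamma)\neq1$, so $\rho$ is injective. For every $\gamma\in\Gamma$ we obtain $\delta(\mu(\rho(\gamma)))\ge c|\gamma|-cL$. This is the required inequality, up to changing the additive constant.

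Discreteness and properness follow from Fact 2.1. Finally, $\rho$ is a quasi-isometric embedding because $\delta(\mu(\rho(\gamma)))\le\|\mu(\rho(\gamma))\|\le r|\gamma|$. ∎

### 5.3. Proof of Theorem 1.4(2)

Let $W'$ be the group generated by the $s_\beta$ for $\beta\in\Delta\smallsetminus\{\alpha\}$. Set
$$F=\min_{w\in W'}\frac{w\alpha}{\|\alpha\|}.$$
For $w\in W'$, the root $w\alpha$ has coefficient one on $\alpha$, so $w\alpha-\alpha$ is a nonnegative combination of simple roots. Hence $F=\alpha/\|\alpha\|$ on $\mathfrak a^+$, and $F$ is a gauge of type $\{\alpha\}$.

Choose $r$, $D$, $L$ and $\mathcal U$ as in §5.2, with $F$ in place of $\delta$. Proposition 5.1 gives the linear lower bound for every $\rho\in\mathcal U$. Together with the choice of $\mathcal U$, it also gives $F(\mu(\rho(\gamma)))\ge\kappa r$ whenever $|\gamma|\ge D$.

We prove $\psi_\alpha(\rho(\gamma))=\psi_\alpha(\gamma)$ by induction on $|\gamma|$. It holds for $|\gamma|\le2L$ by the definition of $\mathcal U$. If $|\gamma|>2L$, write $\gamma=s\gamma's'$ with $s,s'\in S$ and $|\gamma'|=|\gamma|-2\ge D$. Lemma 3.1 gives
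$$\psi_\alpha(\rho(\gamma))=\psi_\alpha(\rho(s\gamma'))+\psi_\alpha(\rho(\gamma's'))-\psi_\alpha(\rho(\gamma')).$$
By induction, the right-hand side does not depend on $\rho\in\mathcal U$. ∎

## 6. The real case and higher corank

### 6.1. The real case

Each of the three questions has a negative answer over $\mathbb R$.

Take $G=\mathrm{SL}_2(\mathbb R)$ and $H=\{1\}$. Closed hyperbolic surface groups act properly and are not free. The group generated by a nontrivial unipotent element acts properly, but has arbitrarily small elliptic deformations.

For sharpness, take $G=\mathrm{SL}_3(\mathbb R)$ and $H=\{\operatorname{diag}(t,t,t^{-2})\}$, so that $\mu(H)$ is the union of the two walls of the chamber. Let
$$\gamma=\begin{pmatrix}2&2&0\\0&2&0\\0&0&1/4\end{pmatrix}.$$
For $n\ge1$, the singular values of $\gamma^n$ are comparable to $n2^n$, $2^n/n$ and $4^{-n}$. So $d(\mu(\gamma^{\pm n}),\mu(H))$ grows like $\log n$, while $\|\mu(\gamma^{\pm n})\|$ grows like $n$. The action of $\langle\gamma\rangle$ is proper and not sharp.

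### 6.2. Higher corank

Let $\mathbf k$ be ultrametric again, and suppose that $G/H$ has corank $m$. There is a rational subspace of $\mathfrak a$ of dimension $m$ that meets each $w\mathfrak a_H$ only at $0$. Evaluating its cocharacters at a uniformizer gives a copy of $\mathbb Z^m$, which acts properly on $G/H$ by Benoist's criterion [Be]. So Theorem 1.1 fails for every space of corank at least two.

The natural substitute is the inequality
$$\operatorname{cd}\Gamma\le\operatorname{rank}_{\mathbf k}G-\operatorname{rank}_{\mathbf k}H$$
for torsion-free discrete groups $\Gamma$ acting properly on $G/H$. Theorem 1.1 is its corank-one case. We do not know whether it holds in general.
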